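\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\Pol}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Optimal smoothing for non-Riesz sets]{Optimal convolution smoothing for non-Riesz sets on compact abelian groups}
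\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be an infinite compact abelian group and let $\omega(n)$ increase to infinity, however slowly. We construct a strongly small-2 set $E\subset\widehat G$ which is the exact Fourier support of a singular measure and satisfies
$\sum_{\gamma\in A}|\widehat\alpha(\gamma)|^2\le C\omega(\#A)\norm\alpha^2$
for every $\alpha\in M_E(G)$ and every finite set $A$. Consequently a non-Riesz set can have $M_E(G)*M_E(G)$ contained in $L^p(G)$ for all $p<\infty$, and in any prescribed Orlicz class with a finite-valued gauge. This is optimal: a bounded $\omega$, or the exponent $p=\infty$, forces $E$ to be Riesz. It also follows that $L^1_E(G)$ can be Arens regular when $E$ is not Riesz.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $G$ is a compact abelian group with Haar probability measure $m_G$ and dual group $\Gamma$. For $E\subseteq\Gamma$, the space $M_E(G)$ consists of the complex regular Borel measures whose Fourier--Stieltjes transforms vanish off $E$, and $L^1_E(G)$ consists of its absolutely continuous members. If these spaces coincide, $E$ is a \emph{Riesz set}. It is \emph{small-2} if $\alpha*\beta\in L^1(G)$ for all $\alpha,\beta\in M_E(G)$, and \emph{strongly small-2} if even $|\alpha|*|\beta|\in L^1(G)$ for all such pairs.

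An individual singular measure can have a very regular convolution square. This goes back to Wiener and Wintner \cite{WW}. Hewitt and Zuckerman \cite{HZ} obtained squares lying in every $L^p$, $p<\infty$; see \cite{O2} for recent examples and further history. Such results do not control the other measures with the same spectrum. Conditions under which all of $M_E(G)$ is smoothed by convolution were first given by Glicksberg \cite{Gl}, and it was long unknown whether a small-2 set must be Riesz. Ohrysko \cite[Theorem~1.1]{O1} showed that it need not be: every infinite $G$ admits a strongly small-2 set $E$ that is the Fourier support of a singular measure $\mu$ with $\mu*\mu\in L^2(G)$. There the $L^2$ conclusion concerns one measure, while for general $\alpha,\beta\in M_E(G)$ the conclusion is absolute continuity.

We determine how much regularity can be imposed on the whole of $M_E(G)$ without forcing the Riesz property.

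\begin{theorem}\label{thm:main}
Let $G$ be an infinite compact abelian group, let $\omega:\N\to[1,\infty)$ be nondecreasing and unbounded, and let $\varepsilon>0$. There are a countably infinite proper set $E\subset\Gamma$ and a measure $\mu$ on $G$ such that
\begin{equation}\label{eq:main}
 \sum_{\gamma\in A}|\widehat\alpha(\gamma)|^2\le C\,\omega(\#A)\norm\alpha^2
 \qquad(\alpha\in M_E(G),\ \varnothing\ne A\subset\Gamma\text{ finite}),
\end{equation}
where $C$ depends only on $G$, and
\[
 \mu\perp m_G,\qquad \mu(G)=1,\qquad \norm\mu\le1+\varepsilon,\qquad\supp\widehat\mu=E.
\]
Moreover $E\cap(E+\gamma)$ is finite for every $\gamma\ne0$, and $E$ is strongly small-2.
\end{theorem}

The hypothesis on $\omega$ cannot be weakened. For bounded $\omega$, inequality \eqref{eq:main} gives $M_E(G)\subset L^2(G)$. In terms of convolution the threshold is as follows.

\begin{theorem}[The exact range of smoothing]\label{thm:range}
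Let $G$ be an infinite compact abelian group.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ there is a strongly small-2, non-Riesz set $E\subset\Gamma$ such that all $\alpha,\beta\in M_E(G)$ satisfy
\[
 \widehat\alpha\in\bigcap_{r>2}\ell^r(\Gamma),\qquad
 \alpha*\beta\in\bigcap_{p<\infty}L^p(G),\qquad
 \int_G\Phi(|\alpha*\beta|)\dd m_G<\infty.
\]
For this set the Banach algebra $L^1_E(G)$ is Arens regular.
\item If $M_E(G)*M_E(G)\subset L^\infty(G)$, then $E$ is a Riesz set.
\end{enumerate}
\end{theorem}

Part (ii) is a standard observation, recorded to show sharpness. \"Ulger \cite{U} proved that $L^1_E(G)$ is Arens regular for Riesz sets $E$, and the converse is studied in \cite{EFG}. Part (i) disproves that converse, which is asserted in the preprint \cite{LU}. Two questions remain open here. For $|\alpha|*|\beta|$ we obtain nothing beyond absolute continuity, and we do not know whether $\mu$ can be positive.

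The outer frame of the proof is the frequency-dependent recursion which Ohrysko introduced for the Walsh group \cite[Section~5]{O1}. It requires many polynomials that have disjoint spectra and are nearly equal in $L^1$. Our task is to find them inside a finite set on which \eqref{eq:main} holds with a fixed constant. A random sieve gives a set that is locally very sparse, yet carries a sharply peaked polynomial. Sparseness yields \eqref{eq:main} for small $A$. The peak yields the required polynomials, through products of signs whose proper subproducts are negligible in $L^1$; this device appears in \cite{O1,O2}.

For large $A$ we prove that deleting a small random proportion of a sparse set makes the $L^1$ and $L^2$ norms equivalent, with a constant independent of the size of the set. Random selection of this kind goes back to Bourgain \cite{B}. For general bounded orthonormal systems, the known bounds for keeping a fixed proportion grow with the size of the system; see \cite{GMPT} and the compression approach in \cite{BIK}. Such a loss would exclude slowly growing $\omega$. We avoid it by a nonlinear form of Maurey's sampling method \cite{P}.

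\medskip
\noindent\textbf{Organization of the paper.}\par\nobreak\noindent
Section~\ref{sec:tools} lists the quoted results and reduces \eqref{eq:main} to finite blocks. Section~\ref{sec:sparse} treats small subsets of sparse sets, and Section~\ref{sec:deletion} proves the deletion theorem. The blocks are built in Section~\ref{sec:blocks} and assembled in Section~\ref{sec:final}.

\subsection*{Notation and conventions}
Discrete groups are written additively, and $\chi_\gamma$ is the character attached to $\gamma$. Norms refer to counting measure on discrete groups and to Haar probability on compact groups. For a finitely supported sequence $c$ we put
\[
 \check c=\sum_\gamma c(\gamma)\chi_\gamma,\qquad
 \norm c_\omega^2=\sup_{A}\frac1{\omega(\#A)}\sum_{\gamma\in A}|c(\gamma)|^2,
\]
with $A$ finite and nonempty. For nonnegative sequences, $\langle a,b\rangle=\sum_\gamma a(\gamma)b(\gamma)$ and $a(S)=\sum_{\gamma\in S}a(\gamma)$. The trigonometric polynomials with spectrum in $S$ form the space $\Pol_S$, and for finite $S$ the orthogonal projection onto it is $\Pi_S$. The value of $C$ may change between occurrences.

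\section{Analytic and probabilistic tools}\label{sec:tools}
\subsection{Quoted results}
The first fact is \cite[Proposition~5.2 and Lemma~2.4]{O1}, where it is traced to Pigno. The second is \cite[Theorem~2.6.8]{R}. For the third see \cite[Section~2.1 and Theorem~2.2.3]{AT}.

\begin{fact}\label{f:small}
If $E\subset\Gamma$ is countable and $E\cap(E+\gamma)$ is finite for all $\gamma\neq0$, then $E$ is strongly small-2.
\end{fact}

\begin{fact}\label{f:kernel}
For finite $A\subset\Gamma$ and $\eta>0$ there is a trigonometric polynomial $K$ with $\widehat K=1$ on $A$ and $\norm K_1\le1+\eta$.
\end{fact}

\begin{fact}\label{f:gauss}
\textup{(i)} A $\tau$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $s\tau$ with probability at most $e^{-s^2/2}$.

\textup{(ii) (Sudakov--Fernique)} If separable Gaussian processes have the same mean function and $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup X_t\le\E\sup Y_t$.
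\end{fact}

We write $d_W(X,Y)$ for the Wasserstein distance between the laws of real random variables, that is, the infimum of $\E|X-Y|$ over all couplings. For laws with uniformly bounded second moments, weak convergence implies convergence in $d_W$.

\subsection{Spectra determined by the last coordinate}
\begin{proposition}\label{prop:glue}
Let $\Lambda_i$, $i\ge1$, be discrete abelian groups and let $C_0\ge1$. Suppose that the finite sets $S_i\subset\Lambda_i\setminus\{0\}$ satisfy $\norm{\widehat f}_\omega\le C_0\norm f_1$ for $f\in\Pol_{S_i}$. Let $E\subset\bigoplus_i\Lambda_i$ be such that taking the last nonzero coordinate maps $E\setminus\{0\}$ injectively into the disjoint union of the $S_i$. Then $E\cap(E+d)$ is finite for $d\ne0$, and, with an absolute constant $C$,
\[
 \norm{\widehat f}_\omega\le CC_0\norm f_1\qquad(f\in\Pol_E).
\]
\end{proposition}
\begin{proof}
If $0\ne d\in\Lambda_1\oplus\dots\oplus\Lambda_k$, injectivity shows that $E\cap(E+d)$ lies in that subgroup, which contains only finitely many points of $E$.

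Let $f\in\Pol_E$ and $\norm f_1=1$. Let $f_i$ be the conditional expectation of $f$ given the first $i$ variables, and put $d_i=f_i-f_{i-1}$. When the first $i-1$ variables are fixed, $d_i$ belongs to $\Pol_{S_i}$, and by injectivity its nonzero coefficients have the same moduli as those of $d_i$ itself. Hence, everywhere,
\[
 \int|d_i|\dd x_i\ge b_i:=\norm{\widehat{d_i}}_\omega/C_0,
\]
and in particular $b_i\le2$. The function $\Psi(z)=\sqrt{1+|z|^2}-1$ is convex on $\C$, and
\[
 \Psi(z+u)-\Psi(z)-\nabla\Psi(z)\cdot u\ge\Psi(u)/C\qquad(|z|\le2,\ u\in\C).
\]
For $|u|\le1$ this holds because the Hessian is positive definite, and it extends to $|u|>1$ by convexity along rays. The set $\{|f_{i-1}|\le2\}$ has measure at least $1/2$. Integrating first in $x_i$ and using Jensen's inequality, we obtain
\[
 \int\Psi(f_i)-\int\Psi(f_{i-1})\ge\Psi(b_i)/(2C).
\]
Since $\int\Psi(f)\le1$ and $b_i\le 2$, the sum $\sum_ib_i^2$ is bounded by an absolute constant. Finally $\norm{\widehat f}_\omega^2\le|\widehat f(0)|^2+C_0^2\sum_ib_i^2$.
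\end{proof}

\section{Sparse sets and their small subsets}\label{sec:sparse}
For a large integer $N$ put
\[
 m=\bigl\lceil\exp\bigl((\log N)^{1/6}\bigr)\bigr\rceil.
\]
Let $B\ge1$. A nonempty symmetric subset $S$ of a discrete abelian group $\Lambda$ is \emph{$(B,N)$-sparse} if $\#S\le2N$ and
\begin{equation}\label{eq:sparse}
 \#\bigl(S\cap(X+X+X)\bigr)\le B(\#X)^{1.01}
 \qquad\bigl(X\subset S\cup(S+S),\ \#X\le m^{100}\bigr).
\end{equation}
This is a truncated relative of the classical mesh condition for Sidon sets. In this section and the next, $S$ is $(B,N)$-sparse, $N$ is large in terms of $B$, and constants $C$ depend only on $B$.

\subsection{Intersections with translates}
\begin{lemma}\label{lem:translates}
\textup{(i)} For $a:S\to[0,\infty)$ let $g_a(z)=\sum_xa(x)\ind_S(x+z)$. If $\#V\le m^{99}$, then
\[
 \norm{g_a\ind_V}_2\le C\norm a_1+(\#V)^4\norm a_\infty.
\]
\textup{(ii)} There is $\kappa=\kappa(B)\in(0,1)$ such that all probability measures $\nu,\nu'$ on $\Lambda$ satisfy
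\[
 (\nu*\nu')(S)\le2\max\bigl(\norm\nu_2^2,\norm{\nu'}_2^2\bigr)^\kappa.
\]
\end{lemma}
\begin{proof}
Let $1\le\#V=v\le m^{99}$. We claim that at most $v^3$ points $x\in S$ have $\#((x+V)\cap S)>9Bv^{0.01}$. Otherwise a greedy choice gives such points $x_1,\dots,x_v$ with disjoint translates $x_i+V$. The set $X=\{0,x_1,\dots,x_v\}\cup(V\cap(S+S))$ has at most $3v$ elements and violates \eqref{eq:sparse}.

The claim gives $g_a(V)\le9Bv^{0.01}\norm a_1+v^4\norm a_\infty$. Applied to subsets of $V$, this bounds the $k$th largest value of $g_a$ on $V$ by $9Bk^{-0.99}\norm a_1+k^3\norm a_\infty$, and (i) follows.

Fix $v$ with $v>9Bv^{0.01}$ and put $s=v^3+1$. Then $S$ contains no sumset $X+Y$ with $\#X=\#Y=s$. Indeed, after opposite translations we would have $0\in Y$, and a $v$-element subset of $Y$ would contradict the claim. Now use the K\H ov\'ari--S\'os--Tur\'an argument. Draw $x_1,\dots,x_s$ from $\nu$ and $y_1,\dots,y_s$ from $\nu'$, independently. By two applications of Jensen's inequality, all $x_i+y_j$ lie in $S$ with probability at least $(\nu*\nu')(S)^{s^2}$. This event requires a repetition among the $x_i$ or among the $y_j$, which has probability at most $s^2\max(\norm\nu_2^2,\norm{\nu'}_2^2)$. Take $\kappa=s^{-2}$.
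\end{proof}

\subsection{Fourth moments and local interpolation}
\begin{lemma}\label{lem:four}
If $A\subset S$ and $\#A\le m^{30}$, then $\norm f_4\le C\norm f_2$ for $f\in\Pol_A$.
\end{lemma}
\begin{proof}
Replace $A$ by $A\cup(-A)$, and let $\Theta$ be the best constant for this set. Taking moduli of the coefficients of an extremal polynomial and symmetrizing, we find an even $c\ge0$ on $A$ with $\norm c_2=1$ and $\norm{\check c}_4\ge\Theta/2$. For $\tau=1,\frac12,\frac14,\dots$ put $A_\tau=\{\tau/2<c\le\tau\}$ and $c_\tau=c\ind_{\{c>\tau/2\}}$. Then
\[
 \#\supp c_\tau\le4\tau^{-2},\qquad\norm{c_\tau}_1\le2/\tau,\qquad\sum_\tau\tau\norm{c_\tau}_1\le4.
\]
Singling out the smallest coefficient in each quadruple gives
\begin{equation}\label{eq:quadruples}
 \Theta^4/16\le4\sum_\tau\sum_{d\in A_\tau}c(d)\,c_\tau^{*3}(d).
\end{equation}

Fix $\tau$, and put $\sigma=\tau^{1/20}$ and $Y=\{c>\tau\sigma^{-1/2}\}$. Form a random set $X$ by adding to $Y$ each other point of $\supp c_\tau$ independently with probability $\sigma$. Thus $\E\#X\le5\sigma\tau^{-2}$. Call $d\in A_\tau$ \emph{exceptional} if $d\in X+X+X$ with probability at least $1/2$. By \eqref{eq:sparse} there are at most $2B(4\tau^{-2})^{0.01}\E\#X\le C\tau^{-1.97}$ exceptional points. Hence we can fix $\tau_0=\tau_0(B)$ so that the restriction $c'$ of $c$ to the exceptional points of all levels $\tau\le\tau_0$ has $\norm{c'}_2\le1/128$. These points contribute at most $4\norm{\check c'}_4\norm{\check c}_4^3\le\Theta^4/32$ to \eqref{eq:quadruples}. The levels $\tau>\tau_0$ contribute at most $C$.

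Let $d\in A_\tau$ be nonexceptional. Each triple from $\supp c_\tau$ with sum $d$ has a nonempty set of entries outside $Y$. If $k$ of these sets are pairwise disjoint, then $(1-\sigma^3)^k>1/2$, so $k\le\sigma^{-3}$. The union of a maximal disjoint family is therefore a set $Z_d\subset\supp c_\tau\setminus Y$ which meets every such triple and has at most $3\sigma^{-3}$ elements. It follows that
\[
 \sum_{d\text{ nonexceptional}}c(d)c_\tau^{*3}(d)\le3\langle c*c,r_\tau\rangle,
 \qquad r_\tau(z):=\sum_{\substack{d\text{ nonexceptional}\\ x\in Z_d,\ d-x=z}}c(d)c(x).
\]
We have $\norm{r_\tau}_1\le6\sigma^{-7/2}$ and $r_\tau\le\tau g_a$, where $a=c_\tau\ind_{Y^c}$. The set $V=\{r_\tau>\sigma^4\}$ lies in $A-A$, so $\#V\le\min(6\sigma^{-15/2},m^{99})$. Use Lemma~\ref{lem:translates}(i) on $V$ and $r_\tau^2\le\sigma^4r_\tau$ off $V$ to get
\[
 \norm{r_\tau}_2\le C\bigl(\tau\norm{c_\tau}_1+\tau^2\sigma^{-61/2}+\sigma^{1/4}\bigr).
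\]
The sum over $\tau$ is at most $C$, and $\norm{c*c}_2\le\Theta^2$. Thus $\Theta^4/32\le C+C\Theta^2$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $n_0\in\N$ and let $N$ be large in terms of $B$ and $n_0$. Then $\norm{\widehat f\ind_A}_2\le C\norm f_1$ whenever $f\in\Pol_S$ and $\#A\le n_0$. The constant does not depend on $n_0$.
\end{corollary}
\begin{proof}
The $s$-fold sumset $A_s$ of $A\cup\{0\}$ has at most $(s+1)^{n_0}$ elements. So $\#A_{s+1}\le\frac32\#A_s$ for some $s$ bounded in terms of $n_0$. The kernel $K=|\sum_{\gamma\in A_s}\chi_\gamma|^2/\#A_s$ has $\norm K_1=1$ and $\widehat K\ge1/2$ on $A$, and its spectrum has at most $m^{30}$ points when $N$ is large. Lemma~\ref{lem:four} and H\"older's inequality give $\norm{f*K}_2\le C\norm{f*K}_1\le C\norm f_1$.
\end{proof}

\section{Random deletion from a sparse set}\label{sec:deletion}
A sparse set may still carry polynomials whose $L^1$ norm is much smaller than their $L^2$ norm. We show that deleting a small proportion of the set removes all of them.

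\begin{theorem}[Random deletion]\label{thm:deletion}
For $B\ge1$ and $0<\delta<1$ there is $K=K(B,\delta)$ with the following property. Let $N$ be large in terms of $B$ and $\delta$, let $S$ be $(B,N)$-sparse, and let $D\subset S$ contain each point independently with probability $\delta$. Then, with probability at least $1/2$,
\begin{equation}\label{eq:lambda2}
 \norm f_2\le K\norm f_1\qquad\bigl(f\in\Pol_{S\setminus(D\cup-D)}\bigr).
\end{equation}
\end{theorem}

The first lemma below says that a short message predicts the coefficients of $e^{if}$ on $S$, apart from an explicit term involving $f$ itself. The second will show that short messages cannot predict the coefficients of a peaked $f$ whose spectrum avoids $D$.

\subsection{Predicting an exponential from a short message}
\begin{lemma}\label{lem:predict}
There is a countable set of messages $M$, depending only on $S$ and $N$, with lengths $\ell(M)\ge0$ satisfying $\sum_Me^{-\ell(M)}\le1$, such that the following holds. Each message determines trigonometric polynomials $R_M,g_M,\theta_M$ with $\#\supp\widehat{\theta_M}\le4m^2$. If $f\in\Pol_S$ is real, $\norm{\widehat f}_\infty\le m^{-10}$, $\psi$ is continuous of modulus one, and $\phi=\psi e^{if}$, then there is a random message $M$ with
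\begin{gather}
 \norm{\theta_M}_2\le\norm{\phi-1}_2,\qquad \E\ell(M)\le C\norm{\widehat f}_1^2+m^3,\label{eq:length}\\
 \E\bigl\lVert\Pi_S\bigl(\phi-\psi R_M-g_M-i(1+\theta_M)f\bigr)\bigr\rVert_2^2\le m^{-\kappa/50}.\label{eq:predict}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: decomposition of $|\widehat f|$.}
Call a set \emph{$d$-independent} if no signed sum of $k$ distinct elements, $1\le k\le d$, vanishes. Let $J\ge0$ be least with $m^{2^J}\ge2N$; then $2^J\le\log N$. Start from the even function $|\widehat f|$ and put $U_J=S$.

For $j=J,J-1,\dots,0$ proceed as follows. As long as the support of the current function contains a $2^{j+1}$-independent set $X$ of size $m$, subtract the largest multiple of $\ind_X+\ind_{-X}$ that leaves the function nonnegative. Each subtraction shrinks the support. Let $a_j$ be the total subtracted at this stage. A maximal $2^{j+1}$-independent subset $X_j$ of the remaining support has fewer than $m$ elements. By maximality, the remaining support lies in the set $U_{j-1}$ of signed sums of at most $2^{j+1}$ elements of $X_j$. Thus
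\[
 \supp a_j\subset U_j,\qquad\#U_j\le(2m)^{2^{j+2}},
\]
and the final remainder is supported on at most $4m^2$ points. Write $\widehat f=\varsigma|\widehat f|$, with $\varsigma=0$ off the spectrum of $f$, and let $f^\circ$ have coefficients $\varsigma\sum_{j=0}^Ja_j$. Then $f^\circ$ is real and
\begin{equation}\label{eq:circ}
 \norm{f-f^\circ}_\infty\le4m^{-8}.
\end{equation}

Ignore the indices with $a_j=0$ and put $\nu_j=a_j/\norm{a_j}_1$. We claim that
\begin{equation}\label{eq:spread}
 \norm{\nu_j^{*r}}_2^2\le m^{-r/4}\qquad(1\le r\le2^j).
\end{equation}
Since $\norm{\nu^{*r}}_2^2=\norm{\check\nu}_{2r}^{2r}$ is convex in $\nu$, it suffices to treat the uniform measure $\nu$ on a $2^{j+1}$-independent set of size $m$. Consider $r$-tuples from this set with a prescribed sum. There are at most $r^r$ patterns of equalities and at most $m^{r/2}$ choices for the repeated values. Independence then determines the set of the other values, which can be ordered in at most $r^r$ ways. Hence $\norm{\nu^{*r}}_2^2\le\norm{\nu^{*r}}_\infty\le(r^2m^{-1/2})^r\le m^{-r/4}$.

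\emph{Step 2: the message.}
Put $\kappa_1=\kappa/48$, $b=\lfloor\norm{\widehat f}_1\rfloor+1$ and $\lambda=b/(\kappa_1\log m)$. For each triple $e=(j,\gamma,\zeta)$ with $\zeta\in\{\pm1,\pm i\}$, take independent Poisson variables $n_e$ and functions $z_e$ given by
\[
 \E n_e=\lambda2^{-j-1}a_j(\gamma)\bigl(1+\re(\bar\zeta\varsigma(\gamma))\bigr),
 \qquad z_e=\zeta2^j\lambda^{-1}\chi_\gamma.
\]
Set $\tilde f=\sum_en_ez_e$, so that $\E\tilde f=f^\circ$, and set $R=\prod_e(1+iz_e)^{n_e}$. Define $\theta\in\Pol_{S+S}$ by rounding the real and imaginary parts of the coefficients of $\phi-1$ on $S+S$ towards zero, to multiples of $1/m$. Then $\norm\theta_2\le\norm{\phi-1}_2\le2$, so $\theta$ has at most $4m^2$ nonzero coefficients.

The message is a self-delimiting binary string, and $\ell$ is its length; Kraft's inequality gives $\sum e^{-\ell}\le1$. It first records $b$, the sets $X_j$ and $\theta$, using $O(m^2\log N)$ bits. It then lists each triple $e$ exactly $n_e$ times, with $j$ in unary and $\gamma$ given by its position in $U_j$. One entry costs at most $C2^j\log m$ bits. The list therefore has expected length at most
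\[
 \sum_j\lambda2^{1-j}\norm{a_j}_1\cdot C2^j\log m\le Cb\norm{\widehat f}_1.
\]
This proves \eqref{eq:length}. The message determines $R_M=R$, $\theta_M=\theta$ and $g_M=-i(1+\theta)\tilde f$.

\emph{Step 3: the error.}
Put $u_j=2^{j+1}a_j/\lambda$ and $u=\sum_ju_j$. Then
\begin{equation}\label{eq:umass}
 \sum_{2^j\le s}\norm{u_j}_1\le2\kappa_1s\log m\quad(s\ge1),\qquad\norm u_1\le(\log N)^2.
\end{equation}
Let $\Xi=i(\tilde f-f^\circ)$ and $W=e^{-if^\circ}R-1-\Xi$. A Poisson variable $n$ of mean $v$ satisfies $\E(1+z)^n=e^{vz}$ and $\E(n-v)(1+z)^n=vze^{vz}$. These identities give
\[
 \E\,\Xi(x)\overline{\Xi(y)}=\check u(x-y),\qquad
 \E\,W(x)\overline{W(y)}=(e^{\check u}-1-\check u)(x-y).
\]
With $\phi^\circ=\psi e^{if^\circ}$ and $\phi^\flat=\phi^\circ-1-\theta$, the equation $\psi R=\phi^\circ(1+\Xi+W)$ becomes
\begin{equation}\label{eq:identity}
 \phi^\circ-\psi R-g_M-i(1+\theta)f^\circ=-\phi^\flat\Xi-\phi^\circ W.
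\end{equation}

The first covariance gives $\E\norm{\Pi_S(\phi^\flat\Xi)}_2^2=(q*u)(S)$, where $q=|\widehat{\phi^\flat}|^2\ind_{S+S}$. We have $q\le4/m^2$ and $\norm q_1\le5$. If $\norm q_1\le1/m$, then $(q*u)(S)\le\norm u_1/m$. Otherwise $q/\norm q_1$ has squared $\ell^2$ norm at most $4/m$, and we apply Lemma~\ref{lem:translates}(ii) and \eqref{eq:spread} with $r=1$. In both cases
\begin{equation}\label{eq:first}
 \E\norm{\Pi_S(\phi^\flat\Xi)}_2^2\le10(\log N)^2m^{-\kappa/4}.
\end{equation}

The second covariance gives
\[
 \E\norm{\Pi_S(\phi^\circ W)}_2^2=\sum_{k_0+\dots+k_J\ge2}\ \prod_j\frac{\norm{u_j}_1^{k_j}}{k_j!}\cdot
 \bigl(|\widehat{\phi^\circ}|^2*\nu_0^{*k_0}*\dots*\nu_J^{*k_J}\bigr)(S).
\]
Group the terms by $s=\max_j\min(k_j,2^j)\ge1$. By \eqref{eq:spread}, the last convolution is a convolution of two probability measures of squared $\ell^2$ norm at most $m^{-s/12}$. For $s=1$, place at least one factor $\nu_j$ in each. For $s\ge2$, place in each at least $\lfloor s/2\rfloor$ copies of a $\nu_j$ attaining the maximum. By Lemma~\ref{lem:translates}(ii), its value on $S$ is at most $2m^{-4\kappa_1s}$. In a term with the given $s$ we have $k_j\le s$ whenever $2^j>s$. By \eqref{eq:umass} and $J=O(\log\log N)$, the total weight of these terms is at most
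\[
 \prod_{2^j\le s}e^{\norm{u_j}_1}\prod_{2^j>s}(1+\norm{u_j}_1)^s
 \le m^{2\kappa_1s}\bigl(1+(\log N)^2\bigr)^{(J+1)s}\le m^{3\kappa_1s}.
\]
Summing over $s$ gives $\E\norm{\Pi_S(\phi^\circ W)}_2^2\le4m^{-\kappa_1}$. Together with \eqref{eq:circ}, \eqref{eq:identity} and \eqref{eq:first}, this proves \eqref{eq:predict}.
\end{proof}

\subsection{A penalized supremum}
\begin{lemma}\label{lem:sup}
Let $\varepsilon,\tau_1,\dots,\tau_n>0$. Suppose that each member $\mathbf M=(M_1,\dots,M_n)$ of a family of message sequences is assigned disjoint sets $V_1,\dots,V_n\subset S$, with $V_k$ depending only on $M_1,\dots,M_k$. Put
\[
 a=\sum_k\tau_k\ind_{V_k},\qquad\ell_k=\sum_{l\le k}\ell(M_l),\qquad
 P(\mathbf M)=\varepsilon\norm a_2+\sum_k\tau_k\sqrt{\ell_k}.
\]
Let $y$ range over the functions $S\to\C$ with $\norm y_2\le1$ and $\norm{\check y}_{4/3}\le\varepsilon$. For $D$ as in Theorem~\ref{thm:deletion},
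\[
 \E\sup_{\mathbf M,y}\Bigl(\sum_{\gamma\in S}(\delta-\ind_D(\gamma))a(\gamma)|y(\gamma)|-6P(\mathbf M)\Bigr)\le6\sum_k\tau_k.
\]
\end{lemma}
\begin{proof}
The supremum is a convex function of the independent centered variables $\delta-\ind_D(\gamma)\in[-1,1]$. By Jensen's inequality its expectation does not decrease if we replace them by random signs, and then by $2g'(\gamma)$ with $g'$ a standard Gaussian vector. Let $g=g'+ig''$, where $g''$ is an independent copy of $g'$. Since $\bigl||z|-|z'|\bigr|\le|z-z'|$, Fact~\ref{f:gauss}(ii) allows us to replace $\sum g'a|y|$ by $\re\sum\bar gay$. Define
\[
 \mathcal G_k=\sum_{l\le k}\tau_l\sum_{\gamma\in V_l}g(\gamma)\chi_\gamma,\qquad
 \norm F_*=\inf_{F=F'+F''}\bigl(\varepsilon^2\norm{F'}_4^2+\norm{F''}_2^2\bigr)^{1/2}.
\]
H\"older's inequality gives $2\re\sum\bar gay\le3\norm{\mathcal G_n}_*$. It remains to show that
\begin{equation}\label{eq:gsup}
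 \E\sup_{\mathbf M}\bigl(\norm{\mathcal G_n}_*-2P(\mathbf M)\bigr)\le2\sum_k\tau_k.
\end{equation}

Fix $M_1,\dots,M_k$ and condition on $g$ outside $V_k$. At every point, $h=\mathcal G_k-\mathcal G_{k-1}$ is a rotation invariant Gaussian with $\E|h|^2=v:=2\tau_k^2\#V_k$. From $\E|z+h|^4=|z|^4+4v|z|^2+2v^2$ we get $\E\norm{F'+h}_4^2\le\norm{F'}_4^2+2v$. Thus the conditional mean of $\norm{\mathcal G_k}_*$ is at most
\[
 x_k=\bigl(\norm{\mathcal G_{k-1}}_*^2+4\varepsilon^2\tau_k^2\#V_k\bigr)^{1/2}.
\]
Also $\norm{\mathcal G_k}_*$ is $\tau_k$-Lipschitz in the remaining Gaussian coordinates. By Fact~\ref{f:gauss}(i), the excess $\Delta_k=(\norm{\mathcal G_k}_*-x_k-2\tau_k\sqrt{\ell_k})_+$ has expectation at most $2\tau_ke^{-\ell_k}$. Summation over all $(M_1,\dots,M_k)$ gives $\E\sup_{\mathbf M}\Delta_k\le2\tau_k$. Induction on $k$ yields $\norm{\mathcal G_n}_*\le2P(\mathbf M)+\sum_k\Delta_k$, and \eqref{eq:gsup} follows.
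\end{proof}

\subsection{Proof of the deletion theorem}
\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
We use parameters $Q\in\N$ and $t,\varepsilon\in(0,1/2)$, chosen at the end in terms of $B$ and $\delta$. The notation $o(1)$ refers to $N\to\infty$ with these parameters fixed.

\emph{Step 1: a flat counterexample.}
Let $\pi_0$ be the probability that \eqref{eq:lambda2} fails. When it fails, taking a real or imaginary part gives a real $f\in\Pol_{S\setminus D}$ with $\norm f_2=1$ and $\norm f_{4/3}^2\le\norm f_1\le2/K$. Let $f_0$ consist of the terms of $f$ with coefficients of modulus greater than $m^{-10}$. There are at most $m^{20}$ of them, so Lemma~\ref{lem:four} and $\norm{f_0}_2^2\le\norm f_{4/3}\norm{f_0}_4$ give $\norm{f_0}_2\le CK^{-1/2}$. For $K$ large in terms of $B$ and $\varepsilon$, a multiple of $f-f_0$ is a real polynomial $\check c$ with
\[
 c|_D=0,\qquad\norm c_2=t,\qquad\norm c_\infty\le m^{-10},\qquad\norm{\check c}_{4/3}\le\varepsilon t.
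\]
Fix such a $c=c(D)$ when \eqref{eq:lambda2} fails, and put $c=0$ otherwise.

\emph{Step 2: the messages.}
Let $\tau_k=2^{-\lfloor(k-1)/Q\rfloor}m^{-10}$ for $1\le k\le n$. Here $n$ is a multiple of $Q$ so large that $\tau_n$ is smaller than $1/N$ and than every nonzero value of every $|c(D)|$. Put
\[
 b_k=Q^{-1}c\ind_{\{\tau_k/2<|c|\le\tau_k\}},\qquad c_k=b_1+\dots+b_k.
\]
Then $c_n=c$, $\sum_k|b_k|=|c|$, and
\begin{equation}\label{eq:scales}
 \sum_{l\ge k}\tau_l\le2Q\tau_k,\qquad\sum_k\tau_k\norm{c_k}_1\le4Qt^2,\qquad\sum_k\norm{b_k}_2^2\le t^2/Q.
\end{equation}
We generate random messages $M_1,\dots,M_n$ successively, and write
\[
 \mathcal F_k=\sigma(M_1,\dots,M_k),\qquad e_k=b_k-\E[b_k\mid\mathcal F_k],\qquad F_k=\check e_1+\dots+\check e_k.
\]
The polynomials $F_k$ are real, and $F_k-\check c_k$ is $\mathcal F_k$-measurable. Given $D,M_1,\dots,M_{k-1}$, the message $M_k$ is drawn according to Lemma~\ref{lem:predict}, with
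\[
 f=\check c_{k-1},\qquad\psi=\psi_k=e^{i(F_{k-1}-\check c_{k-1})},\qquad\phi=e^{iF_{k-1}}.
\]

\emph{Step 3: the predictable part is small.}
Put $w_k=\E[\,|b_k|\mid\mathcal F_k]$ and $w=\sum_kw_k$. Then $\norm{F_k-\check c_k}_2\le\norm w_2$ for all $k$. As in the dual form of Doob's inequality,
\begin{equation}\label{eq:doob}
 \E\norm w_2^2\le2\sum_{l\le k}\E\langle w_k,w_l\rangle=2\sum_{l\le k}\E\langle|b_k|,w_l\rangle\le2\E\langle|c|,w\rangle.
\end{equation}
In particular $\E\norm w_2^2\le4t^2$. Let $V_k$ be the set of points at which $k$ is the first index with $w_1+\dots+w_k\ge\tau_k$, and put $a=\sum_k\tau_k\ind_{V_k}$. Since $w_l\le\tau_l/Q$, \eqref{eq:scales} gives $a\le w\le4a+1/N$. By \eqref{eq:length} and \eqref{eq:scales},
\[
 \E\sum_k\tau_k\sqrt{\ell_k}\le2Q\,\E\sum_l\tau_l\sqrt{\ell(M_l)}
 \le2Q\,\E\sum_l\tau_l\bigl(C\norm{c_l}_1+m^{3/2}\bigr)\le CQ^2t^2+o(1).
\]
Apply Lemma~\ref{lem:sup} to the message sequences of positive probability, with $y=c/t$. As $c$ vanishes on $D$, it gives $\delta\,\E\langle|c|,a\rangle\le Ct(\varepsilon t+Q^2t^2)+o(1)$. Hence, by \eqref{eq:doob},
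\begin{equation}\label{eq:w}
 \E\norm w_2^2\le C\delta^{-1}(\varepsilon t^2+Q^2t^3)+o(1).
\end{equation}

\emph{Step 4: the remainder behaves like a Gaussian.}
We have $\E\norm{e_k}_2^2\le\E\norm{b_k}_2^2$, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \E\int e^{iF_n}=1+i\sum_k\E\int e^{iF_{k-1}}\check e_k+O(t^2/Q).
\end{equation}
Only the projection of $e^{iF_{k-1}}$ onto $\Pol_S$ enters the $k$th term. By \eqref{eq:predict} we may replace $e^{iF_{k-1}}$ there by
\[
 \bigl[\psi_kR_{M_k}+g_{M_k}+i(\check c_{k-1}-F_{k-1})\bigr]+iF_{k-1}+i\theta_{M_k}\check c_{k-1}.
\]
Indeed, $\norm{b_k}_2\le Q^{-1}\min(1,\tau_k\sqrt{2N})$, so the total error is $O(m^{-\kappa/100}\log N)=o(1)$.

The bracket is $\mathcal F_k$-measurable, and its projection is square integrable by \eqref{eq:predict}. It contributes zero, because $\E[e_k\mid\mathcal F_k]=0$. For the second term we use
\[
 2\sum_k\int F_{k-1}\check e_k=\norm{F_n}_2^2-\sum_k\norm{e_k}_2^2.
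\]
For the third, note that $\norm{\theta_{M_k}}_2\le\norm{F_{k-1}}_2\le t+\norm w_2$ and $|e_k|\le(2\tau_k/Q)\ind_S$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:translates}(i), applied on the spectrum of $\theta_{M_k}$, give
\[
 \Bigl|\int\theta_{M_k}\check c_{k-1}\check e_k\Bigr|
 \le\frac{2\tau_k}Q\bigl(t+\norm w_2\bigr)\bigl(C\norm{c_{k-1}}_1+256m^{-2}\bigr).
\]
By \eqref{eq:scales}, the expected sum of these bounds is at most $Ct^3+o(1)$. Taking real parts in \eqref{eq:taylor}, we conclude that
\[
 \tfrac12\E\norm{F_n}_2^2\le\E\int(1-\cos F_n)+C(t^2/Q+t^3)+o(1).
\]

\emph{Step 5: conclusion.}
We have $\norm{F_n}_2^2\ge\frac12\norm c_2^2-\norm w_2^2$ and $\E\norm c_2^2=\pi_0t^2$. The inequality $1-\cos(x+y)\le2|x|+y^2$ gives $\int(1-\cos F_n)\le2\varepsilon t+\norm w_2^2$. With \eqref{eq:w}, we obtain
\[
 \pi_0\le C\Bigl(\frac1Q+t+\frac{Q^2t}\delta+\frac\varepsilon t+\frac\varepsilon\delta\Bigr)+o(1).
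\]
Choosing $Q$ large, then $t$ small, and then $\varepsilon$ small makes $\pi_0\le1/2$ for large $N$.
\end{proof}

\section{Sieved sets and spectral splitting}\label{sec:blocks}
We now build the finite blocks. Let $\K$ be either $\Z$ or a prime field $\F_p$, and fix $\omega$ as in Theorem~\ref{thm:main}. Constants in this section depend only on $\K$ unless indicated otherwise.

\begin{theorem}[Block construction]\label{thm:block}
There is $C_0=C_0(\K)$ such that for every $L\in\N$ some real random variable $Z$ of mean zero and variance one has the following property. For every $\delta>0$ there are $d\in\N$, a finite set $S'\subset\K^d\setminus\{0\}$, and real polynomials $h_1,\dots,h_L\in\Pol_{S'}$ with pairwise disjoint spectra, such that
\[
 \norm{h_i-h_1}_1\le\delta\quad(i\le L),\qquad d_W(h_1,Z)\le\delta,\qquad
 \norm{\widehat f}_\omega\le C_0\norm f_1\quad(f\in\Pol_{S'}).
\]
\end{theorem}

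For $n\to\infty$ we put $N=q^n$ and use the following data:
\[
 \begin{array}{llll}
 q=p,&\Lambda=\F_p^{n+1},&\Omega=\{1\}\times\F_p^n&\text{if }\K=\F_p,\\
 q=2,&\Lambda=\Z,&\Omega=\{1,\dots,N\}&\text{if }\K=\Z.
 \end{array}
\]
In both cases $0\notin\Omega$, no two distinct elements of $\Omega$ have sum zero, and $\norm{\sum_{\gamma\in\Omega}\chi_\gamma}_1\le C\log N$.

\subsection{A sparse set carrying a peak}
\begin{lemma}\label{lem:sieve}
There is $B=B(\K)$ such that for all large $n$ some nonempty $T\subset\Omega$ has the following properties. The set $T\cup(-T)$ is $(B,N)$-sparse, and there are $f',f''\in\Pol_\Omega$ with
\[
 f_T:=(\#T)^{-1/2}\sum_{\gamma\in T}\chi_\gamma=f'+f'',\qquad\norm{f'}_1\le N^{-1/3},\qquad\norm{f''}_2=o(1).
\]
\end{lemma}
\begin{proof}
A \emph{test of level $j$} is a random map from $\Lambda$ to a compact group, together with a forbidden set of Haar measure $q^{-j}$. For $\K=\F_p$, take a uniform random affine map to $\F_p^j$ and forbid $0$. For $\K=\Z$, take $\gamma\mapsto\gamma x+y$ with $x,y$ independent and uniform in $\T$, and forbid a fixed arc. In both cases the images of two distinct points are independent and Haar distributed.

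For $1\le j\le n$ take $k_j=\lceil\eta nq^j/j^4\rceil$ tests of level $j$, all independent, where $\eta>0$ is a small constant. Let $\pi$ be the product of their maps. On its target group, let $\varphi$ be the product of the indicators of the complements of the forbidden sets. Put
\[
 T=\{\gamma\in\Omega:\varphi(\pi\gamma)=1\},\qquad\rho=\int\varphi=\prod_j(1-q^{-j})^{k_j},
\]
and note that $\sum_jk_jq^{-j}j^2\le C(\eta n+1)$.

\emph{The peak.} A factor $\varphi_0$ of $\varphi$ of level $j$ satisfies
\[
 \sum_z|\widehat{\varphi_0}(z)|^2\log^s\frac1{|\widehat{\varphi_0}(z)|}\le Cj^2q^{-j}\qquad(s=1,2).
\]
Indeed, $\widehat{\varphi_0}(0)=1-q^{-j}$, while for $z\ne0$ the modulus $|\widehat{\varphi_0}(z)|$ equals $q^{-j}$ in the finite case and is at most $\min(q^{-j},1/|z|)$ on the circle. Under the probability measure $|\widehat\varphi|^2/\rho$, the function $\log(1/|\widehat\varphi|)$ is a sum of independent variables. Its mean and variance are therefore at most $C(\eta n+1)$. Fix $\eta$ so small that, for large $n$, this mean is at most $\frac1{20}\log N$ and $\rho\ge N^{-1/2}$.

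Let $\varphi'$ be the part of the Fourier series of $\varphi$ with coefficients of modulus at least $N^{-1/10}$, and let $\varphi''=\varphi-\varphi'$. Then $\norm{\widehat{\varphi'}}_1\le N^{1/10}\rho$, and $\norm{\varphi''}_2^2\le C\rho/n$ by Chebyshev's inequality. Pairwise independence and Markov's inequality show that, with probability tending to one,
\[
 \#T\ge\rho N/2,\qquad\sum_{\gamma\in\Omega}|\varphi''(\pi\gamma)|^2\le\rho Nn^{-1/2}.
\]
Put $f'=(\#T)^{-1/2}\sum_{\gamma\in\Omega}\varphi'(\pi\gamma)\chi_\gamma$. Then $\norm{f_T-f'}_2=o(1)$. Because $\pi$ is affine, each character in $\varphi'$ contributes a multiple of a translate of $\sum_\Omega\chi_\gamma$. Hence $\norm{f'}_1\le C(\rho N)^{-1/2}N^{1/10}\rho\log N\le N^{-1/3}$.

\emph{Sparseness.} Let $A\subset\Omega$ have $r$ elements, and let $j\ge1$ be least with $q^j\ge r$. By Bonferroni's inequality, a test of level $j$ forbids some point of $A$ with probability at least $rq^{-j}/2$. So, for a constant $\eta'>0$,
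\[
 \mathbb P(A\subset T)\le\exp\bigl(-\eta nr/(2j^4)\bigr)\le N^{-2\eta'r/\log^4(2r)}.
\]
Choose $B\ge2$ such that $r=\lceil\frac B2v^{1.01}\rceil$ satisfies $\eta'r/\log^4(2r)\ge3v$ for every $v\in\N$. All sets $X$ relevant to \eqref{eq:sparse} lie in a fixed symmetric set of size at most $N^2$, namely $\Lambda$ or $\Z\cap[-2N,2N]$. The probability that some $v$-element subset $X$ of it has $\#(T\cap(X+X+X))\ge r$ is at most
\[
 N^{2v}v^{3r}N^{-2\eta'r/\log^4(2r)}\le N^{-v}\qquad(v\le m^{100}),
\]
since $\log v\,\log^4(2r)=O((\log N)^{5/6})$ in this range. The sum over $v$ tends to zero. Applying the resulting bound to $X$ and to $-X$ gives \eqref{eq:sparse} for $T\cup(-T)$.
\end{proof}

\subsection{Splitting the peak}
\begin{proof}[Proof of Theorem~\ref{thm:block}]
Take $T$ from Lemma~\ref{lem:sieve}, and put $S=T\cup(-T)$ and $R=2L$. Choose homomorphisms $\pi_1,\dots,\pi_R$ from $\Lambda$ onto groups of order $O_R(N^{1/R})$ which jointly separate the points of $\Omega$. For $\K=\F_p$ use projections onto blocks of coordinates. For $\K=\Z$ reduce modulo $R$ distinct primes, each at least $N^{1/R}$, supplied by Bertrand's postulate.

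Let $\beta_i:\Lambda\to\{-1,1\}$ factor through $\pi_i$. For $I\subset\{1,\dots,R\}$ define $f_I\in\Pol_T$ by
\[
 \widehat{f_I}=\widehat{f_T}\prod_{i\in I}\beta_i.
\]
The multiplier $\beta_i$ is an isometry of $L^2$. By the Cauchy--Schwarz inequality on the image of $\pi_i$, its norm on $L^1$ is $O_R(N^{1/(2R)})$. Thus
\[
 \norm{f_I}_1\le O_R(N^{1/4-1/3})+o(1)\longrightarrow0\qquad(\#I\le L).
\]
Suppose that the values of the $\beta_i$ are independent random signs, and that $I=\{1,\dots,R\}$. For each $x$, the value $f_I(x)$ is an $R$-linear form in these signs, with $\E|f_I(x)|^2=1$. The iterated Khintchine inequality gives $\E|f_I(x)|^4\le3^R$, and so $\E|f_I(x)|\ge3^{-R/2}$. For every $n$ we may therefore fix the signs so that $\norm{f_{\{1,\dots,R\}}}_1\ge3^{-R/2}$.

Now let $I$ be a minimal set for which $\norm{f_I}_1$ does not tend to zero. Then $\#I>L$. For $\sigma\in\{-1,1\}^I$ define $f^\sigma$ by
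\[
 \widehat{f^\sigma}=\widehat{f_T}\prod_{i\in I}(\beta_i+\sigma_i).
\]
These polynomials have pairwise disjoint spectra in $T$, and their coefficients are bounded by $2^R(\#T)^{-1/2}$. Expanding the product and using minimality gives $\norm{f^\sigma-f_I}_1\to0$.

Choose $\zeta\in\{1,i\}$ and a subsequence along which $\norm{\re(\zeta f_I)}_1$ is bounded away from zero. These functions have mean zero and second moment at most one. Along a further subsequence they converge in $d_W$ to $sZ$, where $s>0$ and $Z$ has mean zero and variance one. Neither $s$ nor $Z$ depends on $\delta$.

Given $\delta$, choose $\delta'\in(0,1)$ with $2^R\sqrt{8\delta'}\le s\delta/4$. Let $K=K(B,\delta')$ be given by Theorem~\ref{thm:deletion}, and choose $n_0$ with $\omega(n_0)\ge K^2$. Take $n$ large in the subsequence. By that theorem and Markov's inequality, there is a symmetric $S'\subset S$ such that $\norm f_2\le K\norm f_1$ on $\Pol_{S'}$ and $\#(T\setminus S')\le8\delta'\#T$. In the definition of $\norm{\widehat f}_\omega$, the sets with $\#A\ge n_0$ are controlled by the first inequality, and the others by Corollary~\ref{cor:local}. This gives a constant $C_0$ depending only on $B$.

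Finally, let $h_1,\dots,h_L$ be the polynomials $s^{-1}\re(\zeta\Pi_{S'}f^\sigma)$ for $L$ different values of $\sigma$. Their spectra are disjoint, because no two distinct elements of $\Omega$ have sum zero. Each is within $\delta/4+o(1)$ of $s^{-1}\re(\zeta f_I)$ in $L^1$. The remaining assertions follow for large $n$.
\end{proof}

\section{Transfer to arbitrary groups and the main theorems}\label{sec:final}
If $\Gamma$ is infinite of bounded exponent, it contains $\bigoplus_\N\F_p$ for some prime $p$, and we take $\K=\F_p$. Otherwise we take $\K=\Z$. We first work on the dual of $\bigoplus_\N\K$, following the recursion of \cite[Section~5]{O1}. We then pass to $G$ with polynomial majorants and separated characters, as in \cite[Section~3]{O1}.

\subsection{The recursion on the model group}
Fix $j_0\ge\max(16,40/\varepsilon)$, and put $a_j=(j+j_0)^{-1/2}$ and $F_0=1$. Suppose that $F_{j-1}$ is a polynomial on $H_1\times\dots\times H_{j-1}$ with spectrum $E_{j-1}$ and integral one. Let $A=\norm{\widehat{F_{j-1}}}_1$, and take $Z$ from Theorem~\ref{thm:block} with $L=\#E_{j-1}$. By the central limit theorem there is $r$ such that the normalized sum of $r$ independent copies of $Z$ is within $a_j^4/2$ of a standard Gaussian $g$ in $d_W$.

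Apply Theorem~\ref{thm:block} with $\delta=a_j^4/(2A\sqrt r)$. Index its polynomials by $\xi\in E_{j-1}$, with the first one corresponding to $\xi=0$. Let $H_j$ be the product of $r$ copies of the dual of $\K^d$, and define
\begin{gather*}
 h_{j,\xi}(y_1,\dots,y_r)=r^{-1/2}\sum_{i\le r}h_\xi(y_i),\\
 F_j(x,y)=F_{j-1}(x)+a_j\sum_{\xi\in E_{j-1}}\widehat{F_{j-1}}(\xi)\chi_\xi(x)h_{j,\xi}(y).
\end{gather*}
The old coefficients are unchanged. The last nonzero coordinate of a new frequency lies in one of the $r$ copies of $S'$, and it determines $\xi$. Proposition~\ref{prop:glue} therefore applies to $E_\infty=\bigcup_jE_j$ and gives
\begin{equation}\label{eq:model}
 \#(E_\infty\cap(E_\infty+k))<\infty\quad(k\ne0),\qquad
 \norm{\widehat f}_\omega\le C\norm f_1\quad(f\in\Pol_{E_\infty}).
\end{equation}

We have $\norm{h_{j,\xi}-h_{j,0}}_1\le a_j^4/A$ and $d_W(h_{j,0},g)\le a_j^4$. Since $(1+x)_-\le x^4$ and $a_j\le1/4$, it follows that $\int(1+a_jh_{j,0})_-\le4a_j^4$ and $\norm{h_{j,0}}_1\ge3/4$. Normalize the positive part of $1+a_jh_{j,0}$ and approximate it uniformly. This gives a strictly positive polynomial $P_j$ on $H_j$ with
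\[
 \int P_j=1,\qquad\norm{1+a_jh_{j,0}-P_j}_1\le9a_j^4,\qquad\norm{P_j-1}_1\ge a_j/2.
\]
By the Cauchy--Schwarz inequality, $\norm{P_j-1}_1^2\le8(1-\int\sqrt{P_j})$, so $\int\sqrt{P_j}\le1-a_j^2/32$. Uniform approximation from above now gives real polynomials $\psi_j\ge P_j^{1/2}$, $\psi_j'\ge P_j^{-1/2}$ and $W_j$ on $H_j$ such that
\begin{gather}
 \int\psi_j\le1-a_j^2/64,\qquad\int\psi_j'P_j\le1-a_j^2/64,\qquad\int W_j\le10a_j^4,\label{eq:majorants}\\
 W_j\ge|1+a_jh_{j,0}-P_j|+a_j\sum_\xi|\widehat{F_{j-1}}(\xi)|\,|h_{j,\xi}-h_{j,0}|.\notag
\end{gather}
Put $V_0=1$ and $V_j=V_{j-1}P_j+(1+V_{j-1})W_j$. By induction,
\begin{equation}\label{eq:increments}
 |F_j-F_{j-1}P_j|\le(1+V_{j-1})W_j,\qquad|F_j|\le V_j,\qquad1+\int V_j\le2\prod_l(1+10a_l^4)\le4.
\end{equation}

\subsection{Embedding the model in the dual of \texorpdfstring{$G$}{G}}
By Fact~\ref{f:kernel}, choose a polynomial $K_j$ on $H_j$ with $\norm{K_j}_1\le1+2^{-j}$ whose transform equals one at zero and on the spectra of $P_j$, $W_j$, $\psi_j$, $\psi_j'P_j$ and all $h_{j,\xi}$. Let $\mathcal B\subset\bigoplus_j\widehat{H_j}=\bigoplus_\N\K$ consist of the elements whose $j$th block lies in $\supp\widehat{K_j}-\supp\widehat{K_j}$ for every $j$.

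\begin{lemma}\label{lem:embed}
There is a homomorphism $\iota:\bigoplus_\N\K\to\Gamma$ that is injective on $\mathcal B$.
\end{lemma}
\begin{proof}
For $\K=\F_p$ take an embedding. For $\K=\Z$, the modulus of the $i$th coordinate is bounded on $\mathcal B-\mathcal B$ by some $D_i$. Put $\iota(k)=\sum_ik_i\gamma_i$, with $\gamma_i$ chosen as follows. If some $\gamma_0\in\Gamma$ has infinite order, let $\gamma_i=\lambda_i\gamma_0$ with integers $\lambda_i>\sum_{l<i}D_l\lambda_l$. Otherwise $\Gamma$ is torsion of unbounded exponent, and we take $\gamma_i$ of order greater than $D_i\,\#\langle\gamma_1,\dots,\gamma_{i-1}\rangle$. In both cases, inspecting the last nonzero coordinate shows that $\iota(k)\ne0$ for $0\ne k\in\mathcal B-\mathcal B$.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=\iota(E_\infty)$, and let $\iota^*:G\to\prod_jH_j$ be the dual homomorphism. The map $\iota$ is injective on $E_\infty-E_\infty\subset\mathcal B$. By \eqref{eq:model}, $E\cap(E+\gamma)$ is finite for $\gamma\ne0$, and $E$ is strongly small-2 by Fact~\ref{f:small}.

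Let $f\in\Pol_{E_\infty}$ depend on the first $n$ blocks, and put $K=K_1\cdots K_n$. Injectivity gives
\[
 f(y)=\int_GK(y-\iota^*x)f(\iota^*x)\dd m_G(x),
\]
so $\norm f_1\le e\norm{f\circ\iota^*}_1$. Thus \eqref{eq:model} implies \eqref{eq:main} for polynomials in $\Pol_E$. For $\alpha\in M_E(G)$, convolve first with a kernel from Fact~\ref{f:kernel} for the set $A$.

It remains to construct $\mu$. We regard polynomials on the model group as functions on $G$ by composing with $\iota^*$. This preserves pointwise inequalities. For polynomials with spectrum in $\mathcal B$, it also preserves the integral and the list of coefficients. Hence the Fourier coefficients of the probability measures $P_{j+1}\cdots P_n\,m_G$ stabilize as $n\to\infty$. Their weak-$*$ limits $\rho_j$ satisfy $\rho_{j-1}=P_j\rho_j$. By \eqref{eq:majorants} and $\psi_l\psi_l'\ge1$, both
\[
 m_G\{\psi_1\cdots\psi_n\ge1\}\le\int\psi_1\cdots\psi_n\dd m_G
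 \quad\text{and}\quad
 \rho_0\{\psi_1\cdots\psi_n<1\}\le\int\psi_1'\cdots\psi_n'\dd\rho_0
\]
are at most $\prod_{l\le n}(1-a_l^2/64)$, which tends to zero. So $\rho_0\perp m_G$. Every $\rho_j$ is equivalent to $\rho_0$, since the $P_l$ are strictly positive.

By \eqref{eq:increments},
\[
 \norm{F_j\rho_j-F_{j-1}\rho_{j-1}}\le\int(1+V_{j-1})W_j\dd\rho_j\le40a_j^4.
\]
Therefore $F_j\rho_j$ converges in norm to a measure $\mu\ll\rho_0$ with $\norm\mu\le1+40/j_0\le1+\varepsilon$. The transform of $F_j\rho_j$ vanishes off $\iota(\mathcal B)$. At $\iota(k)$, with $k\in\mathcal B$ supported in the first $j$ blocks, it equals $\widehat{F_j}(k)$. Hence $\mu(G)=1$ and $\supp\widehat\mu=E$. The set $E$ is infinite because $\mu$ is nonzero and singular, and it is proper by the finite-intersection property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) Apply Theorem~\ref{thm:main} with $\omega$ growing so slowly that $\omega(n)\le1+\log n$ and $\Phi(\omega(2^k)^2)\le k+\Phi(1)$. For $\alpha\in M_E(G)$, the $n$th largest value of $|\widehat\alpha|^2$ is at most $C\norm\alpha^2(1+\log n)/n$. Thus $\norm{\widehat\alpha}_r\le C_r\norm\alpha$ for $r>2$.

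Let $u=\alpha*\beta$; this belongs to $L^2(G)$. By the Cauchy--Schwarz inequality, $\sum_A|\widehat u|\le C'\omega(\#A)$, where $C'=C\norm\alpha\norm\beta$. The sum of the $2^k$ largest terms of the Fourier series of $u$ is therefore bounded by $C'\omega(2^k)$. The rest has squared $L^2$ norm $O(k^22^{-k})$. For large $k$ we have $C'\omega(2^k)+1\le\omega(2^k)^2$, and so
\[
 m_G\{|u|>\omega(2^k)^2\}=O(k^22^{-k}).
\]
On the set $\{|u|\le\omega(2^{k+1})^2\}$, both $\Phi(|u|)$ and $|u|^p$ are bounded by polynomials in $k$. Hence both are integrable.

Every functional on $L^1_E(G)$ is given by some $\varphi\in L^\infty(G)$, and
\[
 \Bigl|\int(f*g)\varphi\dd m_G\Bigr|\le\norm{\widehat f}_4\norm{\widehat g}_4\norm\varphi_2.
\]
The operator from $L^1_E(G)$ to its dual defined by this bilinear form factors through the reflexive space $\ell^4(E)$, so it is weakly compact. Thus every functional is weakly almost periodic, which is the standard characterization of Arens regularity.

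(ii) If $\alpha\in M_E(G)$, then the measure with transform $\overline{\widehat\alpha}$ also belongs to $M_E(G)$. So $|\widehat\alpha|^2$ is the transform of a bounded function. A bounded function with nonnegative Fourier coefficients has an absolutely convergent Fourier series. Hence $\alpha\in L^2(G)$.
\end{proof}

\end{document}
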